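# Exact magnetic Raman continuum of the spin-1/2 Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exchange light scattering used to describe the broad Raman maximum of CuGeO₃ above its spin-Peierls transition is solved exactly for the infinite Heisenberg chain at T = 0. This is the leading order in the frustration. The Yangian symmetry of the chain converts the known spin matrix elements into Raman matrix elements for every number of spinons. Two spinons do not contribute. The four-spinon line shape is obtained explicitly in absolute units and ends at ω = 2πJ with exponent 13/2. For J = 1 the full spectrum starts as (3π²/32) ω²/ln⁴ω, and its inverse third moment is 3ζ(3) − 4 ln 2 − π²/12. Four spinons carry more than three quarters of this moment. The exact dynamical dimer structure factor follows at all momenta.

## 1 Introduction

Light scattering probes the singlet excitations of a quantum spin chain. In the spin-Peierls compound CuGeO₃, Lemmens et al. [1] found a broad maximum near 300 cm⁻¹ above T_SP = 14 K. Its energy is several times the exchange constant, and they ascribed it to dynamical dimerization. It was soon reinterpreted as four-spinon scattering made allowed by second-neighbour exchange [2,3], as a note added to [1] anticipates.

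The line shape has been studied by mean-field theory and diagonalization of short chains [2,3], by interacting-fermion approximations [4], by dimer expansions [5] and, at low frequency, by bosonization [6]. The related bond correlation function has been summed numerically over Bethe states of finite chains [7].

For neutron scattering the infinite chain is solved. The spin matrix elements are known for all spinon numbers [8] and have been evaluated for two [9], four [10] and, recently, six spinons [11]. To our knowledge no corresponding result exists for Raman scattering or for the bond operator. We derive both here.

Two earlier ideas are essential. LeClair and Smirnov showed that the Yangian links the stress tensor to the current in the SU(2) Thirring field theory [12], whose form factors are known [13]. We use a lattice counterpart of that link. It is also known that second-neighbour exchange equals a current up to conserved charges [14].

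## 2 Model and method

We set J = ħ = 1 and write

$$H=\sum_j h_j,\qquad h_j=\mathbf S_j\cdot\mathbf S_{j+1},\qquad R=\sum_j\mathbf S_j\cdot\mathbf S_{j+2}.$$

A chain $H+\alpha R$ with Fleury–Loudon operator $H+\gamma R$ scatters inelastically only through $(\gamma-\alpha)R$. The intensity per site is $(\gamma-\alpha)^2I(\omega)$, exactly for α = 0 and to leading order otherwise, where

$$I(\omega)=\lim_{N\to\infty}\frac1N\sum_m|\langle m|R|0\rangle|^2\,\delta(\omega-E_m),\qquad\omega>0 .$$

Here $E_m$ are the excitation energies of $H$.

We take three inputs from the isotropic limit of the vertex-operator solution [8]. This is the framework on which the exact neutron spectrum [9–11] rests, and "exact" is meant in the same sense.

**(i) States.** The excitations consist of $2n$ spinons with real rapidities $u_j$. Their momenta are $p=2\arctan e^{\pi u}$ and their energies are $e=\pi/(2\cosh\pi u)=\frac12\,dp/du$. The totals are $P$ and $E$, and $u_{jk}=u_j-u_k$.

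For a local operator $O$, the $2n$-spinon part of $O|0\rangle$ is a vector $F^O(u)\in(\mathbb C^2)^{\otimes2n}$, which we call the amplitude. Moving $O$ by one site multiplies it by $e^{-iP}$. The spectral function of $O$ is

$$\sum_{n\ge1}\frac{2\pi}{4^n(2n)!}\int d^{2n}u\;\delta_{2\pi}(q-P)\,\delta(\omega-E)\,\|F^O\|^2. \tag{1}$$

For $O=h_0$ this is the dimer structure factor $D(q,\omega)$.

**(ii) Symmetries.** We absorb the scalar scattering phase in the states. Exchanging two neighbouring rapidities with difference $u=u_j-u_{j+1}$ then multiplies an amplitude by the unitary matrix

$$\check R(u)=\frac{i+u\Pi}{i+u}, \tag{2}$$

where Π permutes the two spins. The Yangian generator $\mathbf Q=\sum_{j<k}\mathbf S_j\times\mathbf S_k$ annihilates the ground state. It acts on the spinon spins $\mathbf s_j$ as [8,15]

$$\mathbf Q(u)=\sum_ju_j\mathbf s_j+\sum_{j<k}\mathbf s_j\times\mathbf s_k . \tag{3}$$

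The boost $\sum_j jh_j$ leaves the ground state invariant and shifts all rapidities. Up to a phase convention it acts as $\frac i2\sum_j\partial/\partial u_j$ [8,16]. The conventional signs of $\mathbf Q$ and $u$ affect no intensity.

**(iii) Spin amplitudes.** The amplitude $f$ of $S_0^z$ is known as a contour integral for every $n$ [8]. By rotational symmetry $f=-\frac12\sum_js_j^-F^{S^+}$. Define

$$\ln Z(u)=-\int_0^\infty\frac{dt}{t}\,\frac{e^t(\cosh2t\cos2ut-1)}{\cosh t\,\sinh2t},\qquad 
\ln\frac{B}{\Gamma(\frac14)}=-\int_0^\infty\frac{dt}{t}\,\frac{e^t\sinh^2(t/2)}{\cosh t\,\sinh 2t}.$$

Up to a phase symmetric in the rapidities,

$$F^{S^+}=\left[\frac{\prod_{j<k}Z(u_{jk})}{\prod_j\cosh\pi u_j}\right]^{1/2}\times
\begin{cases}|{\uparrow\uparrow}\rangle,&n=1,\\[2pt] \dfrac1{8\pi^3B^4}\displaystyle\sum_{l=1}^4g_l\,|l\rangle,&n=2.\end{cases} \tag{4}$$

The state $|l\rangle$ has its only down spin at position $l$. With $z_j=y-u_j$,

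$$g_l=\mathcal L\Big[\prod_{j<l}(z_j-\tfrac i2)\prod_{j>l}(z_j+\tfrac i2)\Big],$$

$$\mathcal L[r]=-\frac1{16}\int dy\;r(y)\sinh\pi y\prod_{j=1}^4\Gamma(-\tfrac14+\tfrac{iz_j}2)\,\Gamma(-\tfrac14-\tfrac{iz_j}2). \tag{5}$$

The contour runs from −∞ to ∞, below the poles of the first gamma functions and above those of the second.

Closing it upwards gives the series (20) of Caux and Hagemans [10], with $u=2\rho$. The series appears complex conjugated, without its sign $(-1)^{l+1}$, and multiplied by $2\pi^4$ and a constant phase. The prefactor in (4) corresponds to the corrected coefficient $1/(3072B^8)$ of [11].

## 3 Results and Discussion

Let $A$ be a set of $n$ of the $2n$ spinon labels, with complement $\bar A$. Put

$$\lambda_A=\sum_{j\in A}u_j-\sum_{k\in\bar A}u_k .$$

For any amplitude $F$, let $F_A$ be its component ↑…↑↓…↓ when the rapidities of $A$ are placed first. The order within each half is irrelevant, because (2) acts trivially on parallel spins.

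Our main result is the complete Raman spectrum,

$$\boxed{I(\omega)=\omega^4\sum_{n\ge2}\frac{2\pi}{4^n(2n)!}\sum_{m=1}^{n-1}\int d^{2n}u\;\delta(P-2\pi m)\,\delta(\omega-E)\,\Phi_n(u)} \tag{6}$$

with

$$\boxed{\Phi_n=\frac{4(-1)^{n+1}}{\sin^2(P/2)}\sum_A\frac{f_A\,f_{\bar A}^{\,*}}{(\lambda_A-in)^2}\prod_{j\in A,\,k\in\bar A}\frac{u_{jk}-i}{u_{jk}}.} \tag{7}$$

The function $\Phi_n$ depends only on rapidity differences. It also gives the dimer structure factor through (1), since

$$\|F^h\|^2=\sin^4(P/2)\,\Phi_n . \tag{8}$$

To derive these statements we take (8) as the definition of $\Phi_n$.

**From the Raman operator to one bond.** The vector $\mathbf S_j\times\mathbf S_{j+1}$ only connects the singlet and the triplet of a bond, whose energies differ by 1. On the singlet it equals $-\frac i2(\mathbf S_j-\mathbf S_{j+1})$. With the hermitian conjugate relation this gives

$$[\mathbf S_j\times\mathbf S_{j+1},\,h_j]=\tfrac i2(\mathbf S_j-\mathbf S_{j+1}). \tag{9}$$

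Introduce

$$\chi_j=\mathbf S_{j-1}\cdot(\mathbf S_j\times\mathbf S_{j+1}),\qquad R_j=\mathbf S_{j-1}\cdot\mathbf S_{j+1},\qquad W_j=(\mathbf S_{j-1}\times\mathbf S_j)\cdot(\mathbf S_{j+1}\times\mathbf S_{j+2}).$$

The spin algebra and (9) give $i[h_{j-1},h_j]=\chi_j$ and

$$\begin{aligned}i[h_{j-2},\chi_j]&=W_{j-1},& i[h_{j-1},\chi_j]&=\tfrac12(R_j-h_j),\\ i[h_{j+1},\chi_j]&=-W_j,& i[h_j,\chi_j]&=\tfrac12(h_{j-1}-R_j).\end{aligned} \tag{10}$$

Hence, with $K_j=W_j+h_j/2$,

$$\dot h_j=\chi_j-\chi_{j+1},\qquad\ddot h_j=K_{j-1}-2K_j+K_{j+1}. \tag{11}$$

For the amplitudes this means $E^2F^h=4\sin^2(P/2)F^K$.

The operator $R+4\sum_jW_j$ is the four-spin conserved charge of the chain [17]. For $E>0$ and $P\in2\pi\mathbb Z$, the amplitude of $R_j$ is therefore $-4F^K$. By continuity its squared norm is $E^4\Phi_n$. Since $0<P<2\pi n$, Eq. (1) at $q=0$ gives (6), with no two-spinon term.

Next, $i[\sum_jjh_j,h_0]=-\chi_0-\chi_1$. By (11), the amplitude of $\chi_0+\chi_1$ is $E\cot(P/2)F^h$. With $\partial=\sum_j\partial/\partial u_j$, input (ii) then gives

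$$\partial\ln\|F^h\|^2=4E\cot(P/2)=\partial\ln\sin^4(P/2),$$

because $\partial P=2E$. Thus $\Phi_n$ depends only on differences.

**From the bond to the spin.** The operator $h_0$ commutes with $\mathbf S_0+\mathbf S_1$. It therefore commutes with all of $\mathbf Q$ except the term $\mathbf S_0\times\mathbf S_1$. Applying (9) to the ground state yields

$$Q^z(u)F^h=\tfrac i2(1-e^{-iP})\,f. \tag{12}$$

This equation can be solved for all $n$ at once. Place the rapidities of $A$ first and take the component $\langle\Omega|=\langle\uparrow^n\downarrow^n|$. Use

$$(\mathbf s_j\times\mathbf s_k)^z=\tfrac i2(s_j^+s_k^--s_j^-s_k^+).$$

Pairs within one half annihilate $\langle\Omega|$. The remaining pairs give $\frac i2\langle\Omega|s_A^+s_{\bar A}^-$, where $\mathbf s_A$ is the total spin of $A$.

Since $F^h$ is a singlet, $s_{\bar A}^-F^h=-s_A^-F^h$. Also $\langle\Omega|s_A^+s_A^-=n\langle\Omega|$. The left side of (12) thus becomes $\frac12(\lambda_A-in)F^h_A$, and

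$$F^h_A=\frac{i(1-e^{-iP})}{\lambda_A-in}\,f_A. \tag{13}$$

The denominator never vanishes for real rapidities.

It remains to express the norm through these components. We use the dual bases familiar from form-factor theory [13]. Let $U_A$ be the product of matrices (2) that produces the order $(A,\bar A)$, and set

$$w_A=U_A^\dagger|{\uparrow^n\downarrow^n}\rangle,\qquad w_A'=U_{\bar A}^\dagger|{\downarrow^n\uparrow^n}\rangle .$$

Up to reorderings within halves, passing from the order $(\bar C,C)$ to $(A,\bar A)$ exchanges the blocks $\bar A\cap\bar C$ and $A\cap C$. This takes $|A\cap C|^2$ factors (2). Each factor moves at most one up spin by one place, while $n^2$ moves are needed to turn $\downarrow^n\uparrow^n$ into $\uparrow^n\downarrow^n$. A nonzero overlap therefore requires $A=C$, with the term Π taken from every factor:

$$\langle w_A|w_C'\rangle=\delta_{AC}\prod_{j\in A,\,k\in\bar A}\frac{u_{jk}}{u_{jk}-i}.$$

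For distinct rapidities the two families are thus dual bases of the sector $S^z=0$, up to these factors. Spin reversal multiplies a singlet $F$ by $(-1)^n$, so $\langle w_A'|F\rangle=(-1)^nF_{\bar A}$. Hence

$$\|F\|^2=(-1)^n\sum_AF_AF_{\bar A}^*\prod_{j\in A,\,k\in\bar A}\frac{u_{jk}-i}{u_{jk}}.$$

Inserting (13) and $\lambda_{\bar A}=-\lambda_A$ proves (7).

**Two spinons.** For $n=1$ and $u=u_{12}$ one has $\sin^2(P/2)=\cosh^2(\pi u/2)/(\cosh\pi u_1\cosh\pi u_2)$. Equations (4) and (7) give

$$\Phi_1=\frac{2Y(u)}{1+u^2},\qquad Y(u)=\frac{Z(u)}{\cosh^2(\pi u/2)}. \tag{14}$$

Between $\omega_L=\frac\pi2|\sin q|$ and $\omega_U=\pi|\sin\frac q2|$, the two-spinon dimer structure factor is therefore

$$D^{(2)}(q,\omega)=\frac{\sin^2(q/2)\,Z(u)}{\pi(1+u^2)\sqrt{\omega_U^2-\omega^2}},\qquad\cosh^2\frac{\pi u}2=\frac{\omega_U^2-\omega_L^2}{\omega^2-\omega_L^2}. \tag{15}$$

This is the neutron result [9] multiplied by $4\sin^2(q/2)/(1+u^2)$. At $q=\pi$ the extra factor turns $\omega^{-1}|\ln\omega|^{1/2}$ into $\omega^{-1}|\ln\omega|^{-3/2}$. This agrees with the logarithmic exponent of the dimer operator known from field theory [18].

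**Four spinons.** Put $u_j=t+v_j$ with $\sum_jv_j=0$. Define two positive integrals along the real axis,

$$\nu_k=\frac{\int dx\;x^k\,\varphi(x)\cosh\pi x}{\sum_j\cosh\pi v_j}\quad(k=0,2),\qquad\varphi(x)=\prod_{j=1}^4\Big|\Gamma\Big(\tfrac14+\tfrac{i(x-v_j)}2\Big)\Big|^2 .$$

Set

$$b=\frac{2\nu_2+\left[v_1v_2+v_3v_4-i(v_1+v_2)-\frac12\right]\nu_0}{\Delta},\qquad\Delta=\prod_{j=1,2}\ \prod_{k=3,4}(u_{jk}-i), \tag{16}$$

and let $b'$ be $b$ with $u_2$ and $u_3$ exchanged. The four-spinon line shape is

$$\boxed{I^{(4)}(\omega)=\frac{\omega^4}{3072\,\pi^5B^8}\int d^4u\;\delta(P-2\pi)\,\delta(\omega-E)\;G\prod_{j<k}Z(u_{jk})} \tag{17}$$

with

$$G=\frac{3\,|(u_{23}-i)b+(u_{23}+i)b'|^2+(1+u_{23}^2)\,|b-b'|^2}{u_{23}^2}. \tag{18}$$

The derivation has three steps.

*First*, we move the contour to the real axis. Let

$$a_\pm=(z_1\pm\tfrac i2)(z_2\pm\tfrac i2),\qquad c_\pm=(z_3\pm\tfrac i2)(z_4\pm\tfrac i2),\qquad \mathcal M[r]=\int_{\mathbb R}dy\;r(y)\,\varphi(y-t)\sinh\pi y .$$

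Using $\Gamma(s+1)=s\Gamma(s)$ and placing the contour at $\operatorname{Im}y=\pm1$ gives, for any polynomial $r$,

$$\mathcal L[a_\pm c_\pm r]=\mathcal M[r(y\pm i)]. \tag{19}$$

The polynomials defining the $g_l$ telescope. Hence

$$\sum_lg_l=-i\mathcal L[a_+c_+-a_-c_-]=0,\qquad g_1+g_2=-i\big(\mathcal M[1]-\mathcal L[a_-c_+]\big).$$

Choose linear polynomials $\rho,\sigma$ with $\rho a_++\sigma c_-=1$. The polynomial ρ interpolates $1/a_+$ at the two zeros of $c_-$. Its slope is therefore $(\lambda-2i)/\Delta$, where $\lambda=u_1+u_2-u_3-u_4$. The slope of σ is opposite.

Multiply $\rho a_++\sigma c_-=1$ by $a_-c_+$ and apply (19):

$$\mathcal L[a_-c_+]=\mathcal M[a_+\rho(y+i)+c_-\sigma(y-i)]=\mathcal M[1]+\frac{i(\lambda-2i)}\Delta\,\mathcal M[a_++c_-].$$

It follows that

$$g_1+g_2=-\frac{\lambda-2i}{\Delta}\,\mathcal M[a_++c_-]. \tag{20}$$

The component $f_{\{1,2\}}$ is $(g_1+g_2)/2$ times the prefactors in (4). The factor $\lambda-2i$ in (20) cancels the denominator of (13).

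*Second*, we extract the dependence on $t$. With $x=y-t$,

$$a_++c_-=2x^2+v_1v_2+v_3v_4-i(v_1+v_2)-\tfrac12 .$$

We need a relation of the type known for level-zero hypergeometric integrals [13,19]. The function

$$T(x)=\varphi(x)\prod_j\sin\big(\tfrac\pi4+\tfrac{i\pi z_j}2\big)=\pi^4\prod_j\frac{\Gamma(\frac14-\frac{iz_j}2)}{\Gamma(\frac34-\frac{iz_j}2)}$$

is analytic in the upper half plane. Since $\sum_jv_j=0$, it behaves there as $-4\pi^4x^{-2}+O(x^{-4})$. Closing the contour shows that $T$ and $x^2T+4\pi^4$ both integrate to zero. On the real axis,

$$16\operatorname{Im}T=\varphi(x)\Big[e^{\pi x}\sum_je^{\pi v_j}-e^{-\pi x}\sum_je^{-\pi v_j}\Big].$$

Therefore

$$\int dx\;x^k\varphi(x)\,e^{\pm\pi x}=\nu_k\sum_je^{\mp\pi v_j},\qquad k=0,2. \tag{21}$$

Using $e^{ip/2}=(e^{-\pi u/2}+ie^{\pi u/2})/\sqrt{2\cosh\pi u}$, we obtain

$$\mathcal M[x^k]=\nu_k\sum_j\sinh\pi(t-v_j)=-2\nu_k\sin\frac P2\,\prod_j\sqrt{\cosh\pi u_j}.$$

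Combining this with (4), (13) and (20) gives, up to a symmetric phase,

$$F^h_{\{1,2\}}=\frac{\sin^2(P/2)}{4\pi^3B^4}\;b\,\prod_{j<k}Z(u_{jk})^{1/2}. \tag{22}$$

*Third*, we compute the norm of the singlet whose ↑↑↓↓ component is $b$. Write $[jk]={\uparrow_j\downarrow_k}-{\downarrow_j\uparrow_k}$. The two singlets

$$[12][34]+\tfrac12[14][23]\qquad\text{and}\qquad[14][23]$$

are orthogonal, with squared norms 3 and 4. Spins 2 and 3 form a triplet in the first and a singlet in the second. If their coefficients are $\xi_1$ and $\xi_2$, then (2) gives

$$b=\frac{\xi_1}2+\xi_2,\qquad b'=\frac{\xi_1}2+\frac{i-u_{23}}{i+u_{23}}\,\xi_2 .$$

Solving these equations shows that $3|\xi_1|^2+4|\xi_2|^2=G$. Thus $\Phi_2=G\prod Z/(16\pi^6B^8)$, and (6) gives (17).

**Upper edge.** The four-spinon continuum ends at $\omega=2\pi$, where all $u_j=0$. Near this point,

$$b=2\nu_2-\tfrac12\nu_0-i(v_1+v_2)(8\nu_2-\nu_0)+O(v^2),$$

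so $G\to48\nu_2^2+(8\nu_2-\nu_0)^2>0$. Each of the six factors $Z$ vanishes quadratically. The energy deficit is quadratic in the three rapidities left free by momentum conservation. Hence

$$I^{(4)}\propto(2\pi-\omega)^{(12+3)/2-1}=(2\pi-\omega)^{13/2}.$$

This counting was used for the neutron spectrum in [11].

**Sum rules.** Let $M_k=\int_0^\infty\omega^kI(\omega)\,d\omega$. For the full spectrum we find

$$M_{-3}=3\zeta(3)-4\ln2-\frac{\pi^2}{12}\approx0.011115. \tag{23}$$

To show this, we integrate over the common shift $t$ of all rapidities, as was done for the spin operator in [11]. The momentum rises from 0 to $2\pi n$ with $dP/dt=2E$. For $0<q<2\pi$ this gives

$$\omega D(q,\omega)=\sin^4\frac q2\sum_n\int d\mu_n\sum_{m=0}^{n-1}\delta\big(\omega-E|_{P=q+2\pi m}\big). \tag{24}$$

Here $d\mu_n$ is the positive measure with density $\pi\Phi_n/[4^n(2n)!]$ in the differences $u_j-u_{2n}$. We write $\mu_n$ for its total mass. The same step in (6) gives

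$$M_{-3}=\sum_n(n-1)\mu_n .$$

The first moment of $D$ is $\frac12\sum_r\langle[h_0,[H,h_r]]\rangle\cos qr$. The required ground-state correlations are [20]

$$\langle W_j\rangle=\tfrac12\ln2-\tfrac38\zeta(3),\qquad\langle R_j-h_j\rangle=-6\langle W_j\rangle .$$

By (10) and (11), the double commutators for $r=0,\pm1,\pm2$ are $-6$, $4$ and $-1$ times $\langle W_j\rangle$. The first moment is thus $-8\langle W_j\rangle\sin^4(q/2)$, and (24) gives

$$\sum_nn\mu_n=3\zeta(3)-4\ln2 .$$

Now let $q\to0$ in (24). On the branch $m=0$ the energy approaches $v_sq$, with $v_s=\pi/2$. On every other branch it has a positive limit. By dominated convergence, the weight of $\omega D/\sin^4(q/2)$ at frequencies of order $q$ tends to $\sum_n\mu_n$.

In this regime $h_j$ is the energy density of a conformal field theory with $c=1$ [18]. Its spectral function is $v_s^2|q|^3\delta(\omega-v_s|q|)/24\pi$. Hence $\sum_n\mu_n=\pi^2/12$, and (23) follows.

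These sums also bound the error of keeping only four spinons:

$$\mu_2\ \ge\ \sum_{n\ge2}(3-n)\mu_n=2\Big(\frac{\pi^2}{12}-\mu_1\Big)-M_{-3}.$$

By (14), $12\mu_1/\pi^2=(3/\pi)\int du\,Y(u)/(1+u^2)$. The same integral is the two-kink approximation to the central charge of the dilute four-state Potts model, for which Delfino gives 0.987 [21]. With this value the lower bound on the four-spinon share of $M_{-3}$ is 92%. It stays above 77% if the last quoted digit is wrong by one unit.

A second moment follows from published data on the half-filled Hubbard chain. Up to constants, its strong-coupling spin Hamiltonian is $-2H+\epsilon(4H-R)+\epsilon^2\sum_jh^{(6)}_j+\dots$, with $h^{(6)}$ given in Eq. (29) of [22]. Let $\eta_s=\sum_{k\ge1}(-1)^{k-1}k^{-s}$. By Eq. (10) of [22], the $\epsilon^2$ coefficient of the antiferromagnetic eigenvalue per site is $10\eta_5$. Second-order perturbation theory gives

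$$10\eta_5=\tfrac12M_{-1}+\langle h^{(6)}\rangle,\qquad\langle h^{(6)}\rangle=\tfrac18(29d_1-10d_2+d_3)+2\langle W_j\rangle ,$$

where $d_r=1-4\langle\mathbf S_0\cdot\mathbf S_r\rangle$. With the correlations listed in [20],

$$M_{-1}=\tfrac{10}3(\eta_5-\eta_3)-\tfrac{56}3\eta_1\eta_3-8\eta_3^2+\tfrac{80}3\eta_1\eta_5\approx0.0368. \tag{25}$$

**Low frequencies.** The leading asymptotics of the full spectrum follows from (11) and the one-loop renormalization group.

The low-energy theory has the marginal interaction $-(v_sg/2\pi)\,\mathbf J\cdot\bar{\mathbf J}$, with currents normalized by $\langle J^a(x)J^b(0)\rangle=\delta^{ab}/2x^2$. The coupling obeys $dg/d\ell=-g^2$, so $g\simeq1/|\ln\omega|$ [18].

Equation (11) identifies $K$ with $v_s^2$ times the pressure. The pressure differs from the conserved energy density by the trace of the stress tensor, whose magnitude is $(v_sg^2/2\pi)\,\mathbf J\cdot\bar{\mathbf J}$. The spectral density of $\mathbf J\cdot\bar{\mathbf J}$ at $q=0$ is

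$$\frac34\int_0^\infty\!\!\int_0^\infty k\,k'\,dk\,dk'\;2\pi\delta(k-k')\,\delta(\omega-v_sk-v_sk')=\frac{3\pi\omega^2}{16v_s^3}.$$

Multiplying by $16v_s^4(v_sg^2/2\pi)^2$ gives

$$I(\omega)\simeq\frac{3\pi^2}{32}\,\frac{\omega^2}{\ln^4\omega}. \tag{26}$$

Bosonization [6] supplies the power of ω. Equation (26) also fixes the logarithm and the amplitude.

This provides an independent check of (17). Take $v=(\Lambda+d,\Lambda-d,-\Lambda+d',-\Lambda-d')$ with $\pi\Lambda\simeq|\ln\omega|$ large. The integral (21) with the upper sign is concentrated at $x=\Lambda+s$, with $s$ of order one. By Stirling's formula its weight is

$$\frac{8\pi^2e^{-\pi\Lambda}}{2\Lambda+s}\,\Big|\Gamma\big(\tfrac14+\tfrac{i(s-d)}2\big)\,\Gamma\big(\tfrac14+\tfrac{i(s+d)}2\big)\Big|^2\,\big[1+O(\Lambda^{-2})\big].$$

Barnes' first lemma then gives

$$\nu_0\simeq\frac{8\pi^5e^{-2\pi\Lambda}}{\Lambda\cosh\pi d\,\cosh\pi d'},\qquad b\simeq\frac{\nu_0}{4\Lambda^2}.$$

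The polynomial in $b'$ is $2s(2\Lambda+s)+\frac12(2d-i)(2d'-i)$. Its first term integrates to zero at leading order, so $b'\simeq-b/2$ and $G\simeq3b^2$.

The integral representations give $Z(u)\,|\Gamma(\frac14+\frac{iu}2)|^2\to B^2$ at large $u$. Hence $\Phi_2\simeq3Y(2d)Y(2d')/64\Lambda^4$. Summing the six equivalent regions in (6) yields

$$I^{(4)}\simeq\kappa^2\,\frac{3\pi^2}{32}\,\frac{\omega^2}{\ln^4\omega},\qquad\kappa=\frac\pi8\int du\,Y(u).$$

By (1) and (4), κ is the two-spinon share of the long-wavelength spin structure factor $|q|/4\pi$. Each of the two chiral currents thus contributes one factor κ, as (26) requires. The known two-spinon first-moment fraction 0.7130 [9] gives $\kappa=0.7130\cdot\frac83(\ln2-\frac14)=0.843$. Four spinons therefore carry 71% of the intensity as ω → 0.

**Relation to CuGeO₃.** A maximum at three to four times the exchange constant, as reported in [1], lies well inside the four-spinon band $0<\omega<2\pi J$ of a rigid, undimerized chain. This supports the interpretation of [2,3]. For the unfrustrated chain, Eqs. (6), (7) and (17) replace the approximate and finite-size spectra by an exact one.

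A weak exchange alternation δ, with a corresponding alternation δ′ in the Raman operator, adds $(\delta'-\delta)^2D(\pi,\omega)$ in lowest order at frequencies well above the gap. Dimerization thus opens a two-spinon channel below $\pi J$, with the shape (15).

The results hold at T = 0 and to leading order in α and δ. Estimates for CuGeO₃ give α between 0.24 and 0.36 [23], so a quantitative fit would need higher orders and thermal corrections. The bound state at 30 cm⁻¹ lies outside this expansion. We have not integrated (17) numerically; all numbers above come from closed forms or from the cited literature.
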